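\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{headthm}{Theorem}
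\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Mixed multiplicities and mixed volumes without linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach mixed multiplicities, with values in $[0,\infty]$, to arbitrary graded families of ideals of positive height in a Noetherian local ring. When the nilradical of the completion has smaller dimension than the ring, we prove a ``Volume = Multiplicity formula'' for them with no growth hypothesis. For monomial families they are mixed volumes of possibly unbounded convex sets. The construction involves a truncation, and we show that it cannot be omitted from dimension three on.
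\end{abstract}

\maketitle

\section{Introduction}

Trung and Verma \cite{TV} showed that mixed volumes of lattice polytopes are mixed multiplicities of monomial ideals. Cid-Ruiz and Monta\~no \cite{CM1} reached general convex bodies by replacing ideals with graded families. Their theory, and its extension beyond monomial ideals in \cite{CM2}, rests on a linear growth hypothesis. The purpose of this paper is to remove that hypothesis, and with it the boundedness of the convex sets.

\medskip

Let $(R,\mm)$ be a Noetherian local ring of dimension $d\ge1$. A sequence of ideals $\{J_n\}_{n\in\NN}$ is a \emph{graded family} if $J_0=R$ and $J_nJ_m\subseteq J_{n+m}$. Let $\II=\{I_n\}$ be a graded family of $\mm$-primary ideals. Let $\JJ(1),\ldots,\JJ(r)$ be graded families with $\dim R/J(i)_1<d$; in a domain this just says $J(i)_1\ne0$. Put $\bJ_\bn=J(1)_{n_1}\cdots J(r)_{n_r}$. A \emph{type} is a vector $\tau=(d_0,\dd)\in\NN^{r+1}$ with $d_0+|\dd|=d-1$, and $e_\tau(I\mid J_1,\ldots,J_r)$ denotes the usual mixed multiplicity of ideals. The two limits at stake are
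\begin{gather}
\lim_{m\to\infty}\frac{\lambda(\bJ_{m\bn}/I_{mn_0}\bJ_{m\bn})}{m^d},\label{eq:lim1}\\
\lim_{p\to\infty}\frac{e_\tau(I_p\mid J(1)_p,\ldots,J(r)_p)}{p^d}.\label{eq:lim2}
\end{gather}

In \cite{CM1} it is proved that \eqref{eq:lim1} is a polynomial in $(n_0,\bn)$ with normalized coefficients \eqref{eq:lim2}, for monomial families whose generating degrees grow at most linearly. In \cite{CM2} the same is proved for analytically irreducible $R$ under the \emph{linear growth} condition
\begin{equation}\label{eq:lg}
\bJ_{m\bn}\cap\mm^{cm}\subseteq I_{mn_0}\bJ_{m\bn}\quad\text{for some $c=c(n_0,\bn)$ and all $m$},
\end{equation}
together with a uniform version of it for the powers of the members of the families. For $\mm$-primary families no such condition is needed \cite{CSS,CM2}, and Cutkosky \cite{Cut26} has treated these in every Noetherian local ring. For other families \eqref{eq:lg} is a real restriction. H\`a and Trung \cite[Theorem 1.4]{HT} found a homogeneous prime ideal in five variables whose symbolic powers have minimal generators of quadratic degree, and so violate it.

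\medskip

Our approach is to truncate first and to remove the truncation last. For ideals $I,J_1,\ldots,J_r$ as above, $L=J_1\cdots J_r$ and an integer $c\ge1$, set
\begin{equation}\label{eq:def}
e^c_\tau(I\mid J_1,\ldots,J_r):=e(IL+\mm^c,\,\mathbf A)-e(L+\mm^c,\,\mathbf A).
\end{equation}
Here $\mathbf A$ lists $d_0$ copies of $I$ and $d_i$ copies of each $J_i+\mm^c$, and the right side involves only mixed multiplicities of ideals of finite colength. As $c$ grows, this number increases to $e_\tau(I\mid J_1,\ldots,J_r)$ (Lemma \ref{lem:trunc}). Thus \eqref{eq:lim2} is an iterated limit, and our first result says that the opposite order always works.

\begin{headthm}[Theorem \ref{thm:A}]\label{A}
In every Noetherian local ring and for every type $\tau$, the limit
\[
e_\tau(\II\mid\JJ(1),\ldots,\JJ(r)):=\lim_{c\to\infty}\ \lim_{p\to\infty}\frac{e^{cp}_\tau(I_p\mid J(1)_p,\ldots,J(r)_p)}{p^d}
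\]
exists in $[0,\infty]$.
\end{headthm}

We call these numbers the \emph{mixed multiplicities} of the families. With the convention $0\cdot\infty=0$, put
\[
G(n_0,\bn)=\sum_{\tau=(d_0,\dd)}\frac{e_\tau(\II\mid\JJ(1),\ldots,\JJ(r))}{(d_0+1)!\,\dd!}\,n_0^{d_0+1}\bn^\dd .
\]
Let $N(\hat R)$ be the nilradical of the completion of $R$.

\begin{headthm}[Theorem \ref{thm:B}]\label{B}
If $\dim N(\hat R)<d$, then for all $(n_0,\bn)\in\NN^{r+1}$,
\[
\lim_{c\to\infty}\ \lim_{m\to\infty}\frac1{m^d}\,\lambda\left(\frac{\bJ_{m\bn}}{I_{mn_0}\bJ_{m\bn}+(\bJ_{m\bn}\cap\mm^{cm})}\right)=G(n_0,\bn).
\]
\end{headthm}

The hypothesis on $R$ is needed already for $\mm$-primary families \cite[Theorem 1.1]{Cut14}. Under \eqref{eq:lg} the truncation has no effect. So Theorem \ref{B} recovers the above results of \cite{CM1,CM2} and extends them to all rings with $\dim N(\hat R)<d$. It also shows that the uniform condition is not needed for \eqref{eq:lim1} (Corollary \ref{cor:lg}).

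\medskip

Now let $R$ be the local ring of $\Bbbk[x_1,\ldots,x_d]$ at the origin, with $d\ge2$, and let $O=\RR^d_{\ge0}$. A \emph{Newton region} is a nonempty closed convex set $P\subseteq O$ with $P+O=P$. The Newton region of a graded family of nonzero monomial ideals is the closure of the union of its rescaled Newton polyhedra. We write $\Delta$ for the region of $\MM=\{\mm^n\}$. For regions $Q,P_1,\ldots,P_r$ with $O\setminus Q$ bounded, define the mixed volume
\begin{equation}\label{eq:MV}
\MV_\tau(Q\mid P_1,\ldots,P_r):=(d-1)!\int_\Omega h_Q\,dS(Q^{[d_0]},P_1^{[d_1]},\ldots,P_r^{[d_r]})\in[0,\infty].
\end{equation}
Here $\Omega$ is the set of unit vectors with positive entries, $h_Q(u)=\min_{x\in Q}\langle u,x\rangle$, and $S$ is the mixed area measure (see \S\ref{sub:convex}).

\begin{headthm}[Theorems \ref{thm:C1} and \ref{thm:C2}, Corollary \ref{cor:C3}]\label{C}\leavevmode
\begin{enumerate}
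\item[(i)] For all monomial families $\II,\JJ(1),\ldots,\JJ(r)$ as above, with Newton regions $Q,P_1,\ldots,P_r$, we have
\[
e_\tau(\II\mid\JJ(1),\ldots,\JJ(r))=\MV_\tau(Q\mid P_1,\ldots,P_r).
\]
Moreover, $G(n_0,\bn)=\Vol(P\setminus(P+n_0Q))$, where $P=O+\sum n_iP_i$.
\item[(ii)] For arbitrary Newton regions $P_1,\ldots,P_r$ there are monomial families with these regions such that, for every $\tau$,
\[
\MV_\tau(\Delta\mid P_1,\ldots,P_r)=e_\tau(\MM\mid\JJ(1),\ldots,\JJ(r))=\lim_{p\to\infty}\frac{e_\tau(\mm\mid J(1)_p,\ldots,J(r)_p)}{p^{|\dd|}}.
\]
\item[(iii)] For nonempty compact convex sets $K_1,\ldots,K_r\subset\RR^{d-1}_{\ge0}$ of any dimension, the regions can be chosen so that the numbers in \textup{(ii)} are the mixed volumes of $K_0,K_1,\ldots,K_r$, where $K_0$ is the standard simplex.
\end{enumerate}
\end{headthm}

Part (iii) is the main theorem of \cite{CM1}. The families used there vanish if $K_i$ has no rational point, whereas ours never do. Part (i) was known for regions with bounded complement \cite{KK} and, in terms of Newton--Okounkov bodies, under a linear degree bound \cite{CM1}. For powers of arbitrary monomial ideals, a mixed volume formula appears in \cite[Theorem 6.1]{DMS}.

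\medskip

One would like \eqref{eq:lim1} and \eqref{eq:lim2} themselves to exist for all families. The last theorem settles this question for polynomial rings. It also shows that the linear degree bound of \cite{CM1} cannot be replaced by any superlinear one.

\begin{headthm}[Theorems \ref{thm:D1}, \ref{thm:D2} and \ref{thm:D3}]\label{D}\leavevmode
\begin{enumerate}
\item[(i)] If $|\dd|\le1$, then \eqref{eq:lim2} always exists, is finite, and equals $e_\tau(\II\mid\JJ(1),\ldots,\JJ(r))$.
\item[(ii)] If $R$ is regular and $d\le2$, then \eqref{eq:lim1} always exists and equals $G(n_0,\bn)$.
\item[(iii)] Let $d\ge3$ and $g(n)/n\to\infty$. There is a graded family of nonzero monomial ideals in $d$ variables, with $J_n$ generated in degrees at most $g(n)$ for $n\gg0$, for which each of the sequences
\[
\lambda(J_n/\mm^nJ_n)/n^d\qquad\text{and}\qquad e_{(d-1-j,j)}(\mm\mid J_n)/n^j\quad(2\le j\le d-1)
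\]
has finite lower limit and infinite upper limit.
\end{enumerate}
\end{headthm}

We have not extended (ii) to singular rings of dimension two. Oscillation as in (iii) was found for a different invariant, the multiplicity sequence, in \cite{FJ}. The value $\infty$ in Theorem \ref{A} does occur, even for the symbolic powers of a height one prime in a normal domain (Example \ref{ex:symb}).

\medskip

The definition in Theorem \ref{A} is modeled on the non-pluripolar product of currents \cite{BT,BEGZ}. We express multiplicities as sums over valuations following Rees \cite{Rees}; see \cite{BFJ} for the analytic version. The main new step is Proposition \ref{prop:key}, which compares truncated lengths with truncated multiplicities, with an error that is uniform along a family.

Section \ref{sec:prelim} collects preliminaries. Theorems \ref{A}, \ref{B}, \ref{C} and \ref{D} are proved in Sections \ref{sec:A}, \ref{sec:B}, \ref{sec:C} and \ref{sec:D}, respectively.

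\section{Notation and preliminaries}\label{sec:prelim}

We write $t_+=\max\{t,0\}$, and $|x|$ is the sum of the entries of a vector $x$. The symbol $A^{[i]}$ stands for $i$ copies of $A$. An ideal $J$ is \emph{cofinite} if it is $\mm$-primary or equal to $R$, and \emph{admissible} if $\dim R/J<d$ or $J=R$. An admissible ideal contains a \emph{parameter}, that is, an element $f\in\mm$ with $\dim R/(f)=d-1$. A graded family $\JJ$ is admissible if $J_1$ is. Note that $f\in J_1$ implies $f^p\in J_p$.

\subsection{Mixed multiplicities of ideals and valuations}

For cofinite ideals $A_1,\ldots,A_k$, the length of $R/A_1^{n_1}\cdots A_k^{n_k}$ is a polynomial of degree at most $d$ once all $n_i$ are large. Its part of degree $d$ is
\[
\sum_{|\mathbf i|=d} e(A_1^{[i_1]},\ldots,A_k^{[i_k]})\,\bn^{\mathbf i}/\mathbf i!
\]
\cite[\S17.4]{HS}. The symbol $e(A_1,\ldots,A_d)$ is symmetric, and it turns products into sums in each entry. For $I$ $\mm$-primary and $J_i$ admissible, $e_\tau(I\mid J_1,\ldots,J_r)$ is the coefficient of $n_0^{d_0}\bn^\dd/(d_0!\,\dd!)$ in the Hilbert polynomial of
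\[
T=\bigoplus I^{n_0}J_1^{n_1}\cdots J_r^{n_r}/I^{n_0+1}J_1^{n_1}\cdots J_r^{n_r}.
\]
If the $J_i$ are cofinite, it equals $e(I^{[d_0+1]},J_1^{[d_1]},\ldots,J_r^{[d_r]})$ (see \cite[\S1]{TV}).

Let $\pp$ be a prime of $\hat R$ with $\dim\hat R/\pp=d$. Let $X$ be the normalized blowup of a nonzero ideal of $\hat R/\pp$, and let $E\subseteq X$ be a prime divisor over the closed point. Then $E$ is projective of dimension $d-1$ over $R/\mm$. Throughout, $v$ ranges over the valuations $\ord_E$ obtained in this way, for all $\pp$. Given $v$ and admissible ideals $J_1,\ldots,J_{d-1}$, choose $X$ so that all $J_i\OO_X$ are invertible, and set
\[
\delta_v(J_1,\ldots,J_{d-1})=\lambda(\hat R_\pp)\,\big(J_1\OO_X\cdots J_{d-1}\OO_X\cdot E\big).
\]
The intersection number is that of \cite{Kl}. By the projection formula it does not depend on $X$. The next lemma is standard in substance (compare \cite{Rees} and \cite[\S1.1]{Cut26}).

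\begin{lemma}\label{lem:val}\leavevmode
\begin{enumerate}
\item[(i)] The symbol $\delta_v$ is non-negative and symmetric, and it turns products into sums in each entry. It vanishes if an entry is principal. For fixed entries it vanishes for all but finitely many $v$.
\item[(ii)] We have $e_\tau(I\mid J_1,\ldots,J_r)=\sum_vv(I)\,\delta_v(I^{[d_0]},J_1^{[d_1]},\ldots,J_r^{[d_r]})$. For cofinite ideals, $e(A_1,\ldots,A_d)=\sum_vv(A_1)\,\delta_v(A_2,\ldots,A_d)$.
\item[(iii)] \textup{(Locality)} If $K$ is admissible and $v(J_1)<v(K)$, then
\[
\delta_v(J_1+K,J_2,\ldots,J_{d-1})=\delta_v(J_1,J_2,\ldots,J_{d-1}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sheaves $J_i\OO_X$ are globally generated, and they are trivial if $J_i$ is principal. By the projection formula, $\delta_v=0$ unless $v$ is given by a divisor on the normalized blowup of $\mm J_1\cdots J_{d-1}$.

(ii) We may assume that $R$ is complete. Let $Y$ be the blowup of $IJ_1\cdots J_r$, and let $D$ be the effective Cartier divisor defined by $I\OO_Y$. Then $D$ is the multiprojective spectrum of $T$. Hence $e_\tau$ is the intersection number of $(I\OO_Y)^{[d_0]},(J_1\OO_Y)^{[d_1]},\ldots$ with the $(d-1)$-dimensional part of the cycle of $D$. This cycle is the sum over $\pp$ of the pushforwards of $\lambda(R_\pp)\sum_E\ord_E(I)E$. Now apply the projection formula.

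(iii) Choose $X$ on which $J_1$, $K$ and $J_1+K$ are invertible. Write $J_1\OO_X=\mathfrak a\,(J_1+K)\OO_X$ and $K\OO_X=\mathfrak b\,(J_1+K)\OO_X$, so that $\mathfrak a+\mathfrak b=\OO_X$. By hypothesis $\mathfrak b$ vanishes on $E$. So $\mathfrak a$ is the unit ideal near $E$.
\end{proof}

By (ii) and symmetry, $e(A_1,\ldots,A_d)$ does not decrease when the values $v(A_i)$ increase. We refer to this as \emph{monotonicity}.

\subsection{Bounds and limits for lengths}

\begin{lemma}\label{lem:bound}
For each parameter $f$ there is a constant $\gamma=\gamma(f)$ such that the following hold for all $N\ge1$.
\begin{enumerate}
\item[(i)] If $\mm^N\subseteq A_i$ for all $i$, then $\sum_vv(f)\,\delta_v(A_1,\ldots,A_{d-1})\le\gamma N^{d-1}$.
\item[(ii)] If $\mm^N\subseteq B\subseteq A$ and $f^jA\subseteq B$, then $\lambda(A/B)\le j\gamma N^{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\gg0$, the sum in (i) equals $e((f)+\mm^k,A_1,\ldots,A_{d-1})$. By monotonicity this is at most $N^{d-1}\sum_vv(f)\delta_v(\mm^{[d-1]})$. For (ii), the kernel and the cokernel of $f^j$ on $R/B$ have the same length. Hence $\lambda(A/B)\le\lambda(R/(f^j)+\mm^N)\le j\,\lambda(R/(f)+\mm^N)$, and $\dim R/(f)=d-1$.
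\end{proof}

\begin{theorem}[{Cutkosky, \cite[Theorem 1.1]{Cut14}, \cite[Theorem 1.1]{Cut15}}]\label{thm:Cut}
If $\dim N(\hat R)<d$, then for every graded family $\{A_n\}$ of $\mm$-primary ideals the limits $\lim d!\,\lambda(R/A_n)/n^d$ and $\lim e(A_p)/p^d$ exist and are equal.
\end{theorem}

The same holds for cofinite ideals, as one sees by replacing $A_n$ with $A_n\cap\mm$ for $n\ge1$.

\subsection{Mixed volumes}\label{sub:convex}

We use \cite[\S5.1]{Sch14}, but with inner normals. For a closed convex set $K$, let $h_K(u)=\inf_{x\in K}\langle u,x\rangle$, and let $F(K,u)$ be the face where the infimum is attained. The area measure of a convex body $K\subset\RR^d$ assigns to a Borel set $\omega$ of unit vectors the $(d-1)$-dimensional measure of $\bigcup_{u\in\omega}F(K,u)$. Its polarization is the mixed area measure $S(K_2,\ldots,K_d)\ge0$. With the normalization $\MV(K^{[d]})=d!\Vol(K)$,
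\begin{equation}\label{eq:area}
\MV(K_1,\ldots,K_d)=-(d-1)!\int h_{K_1}\,dS(K_2,\ldots,K_d).
\end{equation}
Faces of a sum are sums of faces. So the restriction of $S(K_2,\ldots,K_d)$ to $\omega$ depends only on the faces $F(K_i,u)$ with $u\in\omega$.

For a Newton region, the faces with normals in a compact subset of $\Omega$ lie in a bounded set. Intersecting with large balls therefore defines the mixed area measure of Newton regions on $\Omega$ (compare \cite{Sch18}). This is the measure in \eqref{eq:MV}. It may have infinite mass.

\section{Mixed multiplicities of arbitrary graded families}\label{sec:A}

The following data are fixed for the rest of the paper.

\begin{setup}\label{setup}
Let $\II$ be a graded family of $\mm$-primary ideals, and let $\JJ(1),\ldots,\JJ(r)$ be admissible graded families. Fix an integer $s\ge1$ with $\mm^s\subseteq I_1$, and a parameter $f\in\bigcap_iJ(i)_1$. Thus $\mm^{sp}\subseteq I_p$ and $f^p\in J(i)_p$ for all $p$. We abbreviate
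\[
\delta_v^\tau(p)=\delta_v\big(I_p^{[d_0]},J(1)_p^{[d_1]},\ldots,J(r)_p^{[d_r]}\big).
\]
\end{setup}

\begin{lemma}\label{lem:trunc}
In the notation of \eqref{eq:def},
\[
e^c_\tau(I\mid J_1,\ldots,J_r)=\sum_v\min\big\{v(I),(c\,v(\mm)-v(L))_+\big\}\,\delta_v(I^{[d_0]},J_1^{[d_1]},\ldots,J_r^{[d_r]}).
\]
Hence this number is non-negative and nondecreasing in $c$, and it equals $e_\tau(I\mid J_1,\ldots,J_r)$ for $c\gg0$.
\end{lemma}

\begin{proof}
The displayed minimum is $v(IL+\mm^c)-v(L+\mm^c)$. Where it is nonzero, $v(J_i)\le v(L)<v(\mm^c)$ for all $i$. Apply Lemma \ref{lem:val}(ii) and locality.
\end{proof}

The sequence $\{A_p+\mm^{cp}\}_p$ is usually not a graded family, but its multiplicities still converge.

\begin{lemma}\label{lem:conv}
Let $\bA(1),\ldots,\bA(d)$ be admissible graded families and let $c\ge1$. Put $B(i)_p=A(i)_p+\mm^{cp}$. Then $a_p=e(B(1)_p,\ldots,B(d)_p)/p^d$ converges to $\inf_p a_p$.
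\end{lemma}

\begin{proof}
Choose a parameter $g\in\bigcap_iA(i)_1$. Fix $p$, let $q\ge p$, and put $t=\lfloor q/p\rfloor$ and $D=((g^p)+\mm^{cq})\,\mm^{cp}$. We claim that $v(B(i)_q)\le v(B(i)_p^tD)$ for all $v$. If $v(A(i)_p)\le cp\,v(\mm)$, this follows from $g^pA(i)_p^t\subseteq A(i)_q$. Otherwise it follows from $(t+1)p\ge q$.

By monotonicity, $q^da_q\le e(B(1)_p^tD,\ldots,B(d)_p^tD)$. Expanding gives $t^dp^da_p$ plus $2^d-1$ terms with at least one entry equal to $D$. All entries contain $\mm^{2cq}$, and $v(D)\le p(1+c)v(g)$. So these terms are $O(q^{d-1})$ by Lemma \ref{lem:bound}(i). Therefore $\limsup_qa_q\le a_p$.
\end{proof}

\begin{theorem}\label{thm:A}
Assume Setup \ref{setup}. For every integer $c\ge s$, the limit
\[
e^c_\tau:=\lim_{p\to\infty}e^{cp}_\tau(I_p\mid J(1)_p,\ldots,J(r)_p)/p^d
\]
exists. It is finite, non-negative and nondecreasing in $c$. Hence $e_\tau:=\lim_{c\to\infty} e^c_\tau$ exists in $[0,\infty]$.
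\end{theorem}

\begin{proof}
Since $I_p=I_p+\mm^{cp}$, Lemma \ref{lem:conv} applies to both terms of \eqref{eq:def}. The rest follows from Lemma \ref{lem:trunc}.
\end{proof}

From now on, $e_\tau$ abbreviates $e_\tau(\II\mid\JJ(1),\ldots,\JJ(r))$. Lemma \ref{lem:trunc} gives
\begin{equation}\label{eq:lsc}
e_\tau\le\liminf_{p\to\infty}e_\tau(I_p\mid J(1)_p,\ldots,J(r)_p)/p^d.
\end{equation}
It also shows that for families of powers, $e_\tau$ is the usual mixed multiplicity. We next prove that $e_\tau$ does not depend on the way we truncate. For an admissible graded family $\LL$, set
\[
M_\tau(\LL,c,p)=\frac1{p^d}\sum_{v(L_p)<cp\,v(\mm)}v(I_p)\,\delta^\tau_v(p).
\]

\begin{proposition}\label{prop:cutoff}
Suppose that $L_p\subseteq J(i)_p$ for all $p$ and all $i\ge1$ with $d_i>0$. Then
\[
\lim_{c\to\infty}\liminf_{p\to\infty}M_\tau(\LL,c,p)=\lim_{c\to\infty}\limsup_{p\to\infty}M_\tau(\LL,c,p)=e_\tau.
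\]
\end{proposition}

\begin{proof}
First let $L_p=J(1)_p\cdots J(r)_p$. Since $v(I_p)\le sp\,v(\mm)$, Lemma \ref{lem:trunc} gives
\[
M_\tau(\LL,c-s,p)\le e^{cp}_\tau(I_p\mid J(1)_p,\ldots,J(r)_p)/p^d\le M_\tau(\LL,c,p).
\]
This proves the claim for this family.

Now let $\LL,\LL'$ both satisfy the hypothesis, let $g\in L'_1$ be a parameter, and let $c\ge s$. Consider a valuation that is counted in $M_\tau(\LL,c,p)$ but not in $M_\tau(\LL',c',p)$. It satisfies
\[
v(I_p)\le sp\,v(\mm)\le (s/c')\,v(L'_p)\le(sp/c')\,v(g).
\]
By locality, $\delta^\tau_v(p)$ is unchanged if each $J(i)_p$ is replaced by $J(i)_p+\mm^{cp}$. So Lemma \ref{lem:bound}(i) gives
\[
M_\tau(\LL,c,p)\le M_\tau(\LL',c',p)+s\gamma(g)c^{d-1}/c'.
\]
Take the lower or the upper limit in $p$, let $c'\to\infty$, and then let $c\to\infty$. As $\LL$ and $\LL'$ can be exchanged, the two iterated limits do not depend on $\LL$.
\end{proof}

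\section{A truncated ``Volume = Multiplicity formula''}\label{sec:B}

In this section we assume that $\dim N(\hat R)<d$. For an admissible graded family $\bA$ and an integer $c\ge1$, put
\[
\ell_c(\bA)=\lim_{n\to\infty}\frac{\lambda(R/A_n+\mm^{cn})}{n^d}.
\]
For an admissible ideal $A$, we write $\ell_c(A)$ for $\ell_c(\{A^n\})$.

\begin{lemma}\label{lem:ell}
The limit $\ell_c(\bA)$ exists, and $\ell_c(\bA)=\lim_{p\to\infty}\ell_{cp}(A_p)/p^d$.
\end{lemma}

\begin{proof}
If the $A_n$ are cofinite, existence follows from Theorem \ref{thm:Cut}, because
\[
\lambda(R/A_n+\mm^{cn})=\lambda(R/A_n)+\lambda(R/\mm^{cn})-\lambda(R/A_n\cap\mm^{cn}).
\]
In general, take a parameter $g\in A_1$ and $k\ge1$. Consider the graded family $\bB$ of cofinite ideals $B_n=\sum_{j=0}^nA_{n-j}\mm^{kj}\supseteq A_n$. Since $g^jA_{n-j}\subseteq A_n$, we have
\begin{equation}\label{eq:mult}
g^{\lceil cn/k\rceil}B_n\subseteq A_n+\mm^{cn},\qquad g^{\lceil cpn/k\rceil}B_p^n\subseteq A_p^n+\mm^{cpn}.
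\end{equation}
By the first inclusion and Lemma \ref{lem:bound}(ii), the lower and upper limits defining $\ell_c(\bA)$ lie between $\ell_c(\bB)$ and $\ell_c(\bB)+\gamma(g)c^d/k$. As $k$ is arbitrary, they agree.

Since $A_p^n\subseteq A_{pn}$, we have $\ell_c(\bA)\le\ell_{cp}(A_p)/p^d$. The second inclusion in \eqref{eq:mult} gives
\[
\frac{\ell_{cp}(A_p)}{p^d}\le\frac{\ell_{cp}(B_p)}{p^d}+\frac{\gamma(g)c^d}k\le\ell_c(\bB)+\lim_{n\to\infty}\frac{\lambda(B_{pn}/B_p^n)}{(pn)^d}+\frac{\gamma(g)c^d}k.
\]
The middle term tends to $0$ as $p\to\infty$ by Theorem \ref{thm:Cut}, and $\ell_c(\bB)\le\ell_c(\bA)$. Let $k\to\infty$.
\end{proof}

The next proposition concerns single ideals. Its point is that the error term, divided by $p^d$, does not depend on them.

\begin{proposition}\label{prop:key}
Let $I$ be an $\mm$-primary ideal with $\mm^{sp}\subseteq I$, and let $J$ be an ideal containing $f^p$. For $k\ge1$ put
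\[
W_k=\sum_v\min\big\{v(I),(kp\,v(\mm)-v(J))_+\big\}\sum_{i=0}^{d-1}\frac{\delta_v(I^{[i]},J^{[d-1-i]})}{(i+1)!\,(d-1-i)!}.
\]
\begin{enumerate}
\item[(i)] If $c>k+s$, then $\ell_{cp}(IJ)-\ell_{cp}(J)\ge W_k$.
\item[(ii)] If $s$ divides $k$, then $\ell_{cp}(IJ)-\ell_{cp}(J)\le W_k+\gamma(f)\,p^dc^{d-1}(c+s)/k$ for all $c\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $K=\mm^{kp}$, $A=J+K$, $B=IJ+K$ and $N=cpn$. Then $IA\subseteq B\subseteq A$. We must estimate
\[
\Lambda(n)=\lambda\big((J^n+\mm^N)/(I^nJ^n+\mm^N)\big)
\]
as $n\to\infty$. The constants in the $O$-terms below may depend on everything except $n$ and $a$.

Choose $b$ such that $\lambda(R/I^aA^nB^l)$ is a polynomial for $a,n,l\ge b$, and put $Z=B^b$. The part of degree $d$ of this polynomial is $e(I^aA^nB^l)/d!$. Subtracting two of its values shows that, for fixed $j$ and $b\le a\le n+b$,
\begin{equation}\label{eq:step}
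\lambda\big(ZI^aA^n/ZI^aA^{n-j}B^j\big)=j\,w(a,n)+O(n^{d-2}),
\end{equation}
where $w$ is the homogeneous polynomial of degree $d-1$ given by
\[
w(a,n)=\frac1{(d-1)!}\sum_v(v(B)-v(A))\,\delta_v\big((I^aA^n)^{[d-1]}\big).
\]
Now $v(B)-v(A)$ is the minimum that appears in $W_k$. Where it is nonzero, locality lets us replace $A$ by $J$. Expanding and integrating gives
\begin{equation}\label{eq:int}
\int_0^1w(t,1)\,dt=W_k.
\end{equation}

(i) Put $U_a=ZI^aJ^n+\mm^N$ and $C_a=ZI^aA^{n-1}B$, and let $b\le a<n$. As $c>k+s$, we have $\mm^N\subseteq C_a$ for $n\gg0$. Since $IJ\subseteq B$, it follows that $U_{a+1}\subseteq C_a$. Since $A^n=J^n+KA^{n-1}$ and $K\subseteq B$, we have $U_a+C_a=ZI^aA^n$. So $U_a/U_{a+1}$ surjects onto $ZI^aA^n/C_a$. Summing over $a$ and using \eqref{eq:step} and \eqref{eq:int}, we obtain
\[
\lambda(U_b/U_n)\ge W_kn^d+O(n^{d-1}).
\]
The ideal $Z$ contains a power of $f$, so $(I^nJ^n+\mm^N)/U_n$ has length $O(n^{d-1})$ by Lemma \ref{lem:bound}(ii). As $U_b\subseteq J^n+\mm^N$, we conclude that $\Lambda(n)\ge W_kn^d+O(n^{d-1})$.

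(ii) Put $\kappa=k/s$, so that $K\subseteq I^\kappa$. We claim that
\begin{equation}\label{eq:claim}
f^pB^\kappa\subseteq I^\kappa A^\kappa\subseteq B^\kappa.
\end{equation}
The second inclusion is clear. For the first, write $B^\kappa=\sum_{j=0}^\kappa(IJ)^{\kappa-j}K^j$. The term with $j=0$ lies in $I^\kappa A^\kappa$. For $j\ge1$ we have $f^pJ^{\kappa-j}K^{j-1}\cdot K\subseteq A^\kappa I^\kappa$. This proves the claim.

Put $V_a=ZI^aA^n+\mm^N$. By \eqref{eq:claim},
\[
V_a\ \supseteq\ ZI^aA^{n-\kappa}B^\kappa+\mm^N\ \supseteq\ V_{a+\kappa},
\]
and the second quotient is killed by $f^p$. So \eqref{eq:step} and Lemma \ref{lem:bound}(ii) give
\[
\lambda(V_a/V_{a+\kappa})\le\kappa\,w(a,n)+p\gamma(f)N^{d-1}+O(n^{d-2}).
\]
Sum this over $a=b+\kappa i$ with $0\le i<\lceil n/\kappa\rceil$. The last ideal reached is contained in $I^nA^n+\mm^N$. Also, $(A^n+\mm^N)/V_b$ is killed by a fixed power of $f$, so it has length $O(n^{d-1})$. Therefore
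\[
\lambda\big((A^n+\mm^N)/(I^nA^n+\mm^N)\big)\le W_kn^d+(sn/k)\,p\gamma(f)N^{d-1}+O(n^{d-1}).
\]
Finally, put $j=\lceil cn/k\rceil$. Then $K^j\subseteq\mm^N$, and so $f^{pj}A^n\subseteq J^n+\mm^N$. Hence
\[
\lambda\big((I^nA^n+\mm^N)/(I^nJ^n+\mm^N)\big)\le pj\gamma(f)N^{d-1}.
\]
Since $J\subseteq A$, the sum of the last two bounds is a bound for $\Lambda(n)$. Divide by $n^d$ and let $n\to\infty$.
\end{proof}

\begin{theorem}\label{thm:B}
Assume Setup \ref{setup} and $\dim N(\hat R)<d$. For all $(n_0,\bn)\in\NN^{r+1}$ and $c\ge1$, the limit
\[
F_c(n_0,\bn)=\lim_{m\to\infty}\frac{\lambda\big(\bJ_{m\bn}/(I_{mn_0}\bJ_{m\bn}+(\bJ_{m\bn}\cap\mm^{cm}))\big)}{m^d}
\]
exists and is finite. It increases to $G(n_0,\bn)$ as $c\to\infty$.
\end{theorem}

\begin{proof}
We may assume $n_0\ge1$. The module in the numerator is $(\bJ_{m\bn}+\mm^{cm})/(I_{mn_0}\bJ_{m\bn}+\mm^{cm})$. So
\[
F_c=\ell_c(\{I_{mn_0}\bJ_{m\bn}\})-\ell_c(\{\bJ_{m\bn}\})
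\]
exists, and it is clearly nondecreasing in $c$.

Let $A_m=\bJ_{m\bn}$ and $L_m=J(1)_m^{n_1}\cdots J(r)_m^{n_r}$, and let $\nu$ be the product of the nonzero numbers among $n_0,\ldots,n_r$. Then $L_m\subseteq A_m$ and $A_p^\nu\subseteq L_{p\nu}$. Thus $\ell_c(\bA)\le\ell_c(\LL)\le\ell_{cp}(A_p)/p^d$, and Lemma \ref{lem:ell} gives $\ell_c(\bA)=\ell_c(\LL)$. The same argument compares $\{I_{mn_0}A_m\}$ with $\{I_m^{n_0}L_m\}$. Using Lemma \ref{lem:ell} again,
\[
F_c=\lim_{p\to\infty}\frac{\ell_{cp}(I_p^{n_0}L_p)-\ell_{cp}(L_p)}{p^d}.
\]

Replace $s$ by $n_0s$ and $f$ by $f^{|\bn|+1}$. Then Proposition \ref{prop:key} applies to $I=I_p^{n_0}$ and $J=L_p$ for every $p$. Let $W_{k,p}$ be the corresponding number $W_k/p^d$. For $k$ divisible by $s$ we obtain
\[
\limsup_{p\to\infty} W_{k,p}\le F_{k+s+1},\qquad F_c\le\liminf_{p\to\infty}W_{k,p}+\gamma(f)c^{d-1}(c+s)/k.
\]
Letting $k\to\infty$ and then $c\to\infty$ shows that
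\[
\lim_cF_c=\lim_k\liminf_pW_{k,p}=\lim_k\limsup_pW_{k,p}.
\]

Put $a_\tau=n_0^{d_0+1}\bn^\dd/((d_0+1)!\,\dd!)$. Expanding $\delta_v$ multilinearly and using $v(I)\le sp\,v(\mm)$ gives
\[
\sum_\tau a_\tau M_\tau(\LL,k-s,p)\le W_{k,p}\le\sum_\tau a_\tau M_\tau(\LL,k,p).
\]
If $a_\tau\ne0$, then $d_i>0$ implies $n_i>0$, and hence $L_p\subseteq J(i)_p$. So Proposition \ref{prop:cutoff} applies to every term that occurs, and $\lim_cF_c=\sum_\tau a_\tau e_\tau=G(n_0,\bn)$.
\end{proof}

\begin{corollary}\label{cor:lg}
Keep the assumptions of Theorem \ref{thm:B}.
\begin{enumerate}
\item[(i)] The lower limit in \eqref{eq:lim1} is at least $G(n_0,\bn)$. If $G(n_0,\bn)<\infty$, then \eqref{eq:lim1} exists and equals $G(n_0,\bn)$ if and only if
\begin{equation}\label{eq:tail}
\lim_{c\to\infty}\limsup_{m\to\infty}\frac1{m^d}\,\lambda\left(\frac{\bJ_{m\bn}\cap\mm^{cm}}{I_{mn_0}\bJ_{m\bn}\cap\mm^{cm}}\right)=0.
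\end{equation}
\item[(ii)] Under \eqref{eq:lg}, the limit \eqref{eq:lim1} exists, is finite, and equals $G(n_0,\bn)$.
\item[(iii)] Let $L_p=J(1)_p\cdots J(r)_p$. Suppose there is $c$ with $L_p^n\cap\mm^{cpn}\subseteq I_p^nL_p^n$ for all $p,n$. Then for every $\tau$ the limit \eqref{eq:lim2} exists, is finite, and equals $e_\tau$.
\end{enumerate}
\end{corollary}

\begin{proof}
The length in \eqref{eq:lim1} is the sum of the lengths in Theorem \ref{thm:B} and in \eqref{eq:tail}. This proves (i) and (ii).

For (iii), let $G_p$ be the polynomial of the powers of $I_p,J(1)_p,\ldots,J(r)_p$. The hypothesis and Theorem \ref{thm:B} give $G_p(1,\ldots,1)=\ell_{cp}(I_pL_p)-\ell_{cp}(L_p)$. By Lemma \ref{lem:ell}, $G_p(1,\ldots,1)/p^d$ converges to the finite number $F_c(1,\ldots,1)\le G(1,\ldots,1)$. Together with \eqref{eq:lsc}, this forces each coefficient of $G_p/p^d$ to converge to that of $G$.
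\end{proof}

The hypotheses of (ii) and (iii) hold for homogeneous ideals of a polynomial ring if each $J(i)_n$ is generated in degrees at most $\beta n$ for some constant $\beta$.

\section{Mixed volumes of unbounded convex sets}\label{sec:C}

Here $R$ is the local ring of $\Bbbk[x_1,\ldots,x_d]$ at the origin, $d\ge2$, and all ideals are nonzero and monomial. Let $\Sigma=\conv(\ee_1,\ldots,\ee_d)$ and $O_c=\{x\in O:|x|\le c\}$. Then $\Delta=\Sigma+O$, and $h_\Delta(u)=\min_iu_i$ on $\Omega$.

Let $\NP(A)$ be the Newton polyhedron of an ideal $A$. The region $P(\bA)$ of a family is the closure of $\bigcup_p\NP(A_p)/p$, and the sets $\NP(A_p)/p$ increase along divisibility. For a monomial $g\in A_1$ we have $g^pA_p^{\lfloor q/p\rfloor}\subseteq A_q$. So every point of $P(\bA)$ is a limit of points $x_q\in\NP(A_q)/q$ as $q\to\infty$. The region of a product of families is the sum of their regions.

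\begin{theorem}\label{thm:C1}
Let $Q,P_1,\ldots,P_r$ be the regions of $\II,\JJ(1),\ldots,\JJ(r)$. Then $e_\tau=\MV_\tau(Q\mid P_1,\ldots,P_r)$ for every $\tau$. Moreover, $G(n_0,\bn)=\Vol(P\setminus(P+n_0Q))$, where $P=O+\sum n_iP_i$.
\end{theorem}

\begin{proof}
For a region $Y$, define the convex body $Y^c=\conv(c\Sigma\cup(Y\cap O_c))$. Then $\NP(A+\mm^c)\cap O_c=\NP(A)^c$. For ideals $A_i\supseteq\mm^c$ we have
\[
e(A_1,\ldots,A_d)=c^d-\MV(\NP(A_1)\cap O_c,\ldots,\NP(A_d)\cap O_c)
\]
(see \cite[Theorem 3.5]{CM1}). Indeed, this follows by polarization from $e(A)=d!\Vol(O\setminus\NP(A))$, since $\sum_i n_i(\NP(A_i)\cap O_c)=\NP(\prod_i A_i^{n_i})\cap O_{c|\bn|}$.

For any family $\bA$, the bodies $(\NP(A_p)/p)^c$ converge to $P(\bA)^c$ in the Hausdorff metric. Put $Y=P_1+\cdots+P_r$, and let $\mathbf P^c$ be the list $(Q^c)^{[d_0]},(P_1^c)^{[d_1]},\ldots,(P_r^c)^{[d_r]}$. Continuity of mixed volumes gives, for $c\ge s$,
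\[
e^c_\tau=\MV(Y^c,\mathbf P^c)-\MV((Q+Y)^c,\mathbf P^c).
\]
On $\Omega$ we have $h_{Y^c}=\min\{h_Y,ch_\Delta\}$. Outside $\Omega$ we have $h_{Y^c}(u)=c\min_iu_i$. The same holds for $Q+Y$. So \eqref{eq:area} gives
\[
e^c_\tau=(d-1)!\int_\Omega\min\{h_Q,(ch_\Delta-h_Y)_+\}\,dS(\mathbf P^c).
\]

Where the integrand is nonzero, $h_{P_i}(u)\le h_Y(u)<ch_\Delta(u)$, and hence $F(P_i^c,u)=F(P_i,u)$. Also $F(Q^c,u)=F(Q,u)$ on $\Omega$, because $s\Delta\subseteq Q$. We may therefore replace $S(\mathbf P^c)$ by $S(Q^{[d_0]},P_1^{[d_1]},\ldots,P_r^{[d_r]})$. The first assertion now follows by monotone convergence.

For an ideal $A$, the monomials with exponent in $n\NP(A)$ generate $\overline{A^n}$. By Carath\'eodory's theorem, $\overline{A^n}\subseteq A^{n-d}$ for $n\ge d$. So Lemma \ref{lem:bound}(ii) and a count of lattice points give $\ell_c(A)=\Vol(O_c\setminus\NP(A))$. Lemma \ref{lem:ell}, applied along $p=k!$, then gives $\ell_c(\bA)=\Vol(O_c\setminus P(\bA))$ for every family. Hence $F_c(n_0,\bn)$ is the volume of $O_c\cap(P\setminus(P+n_0Q))$. Apply Theorem \ref{thm:B}.
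\end{proof}

For a region $P$, let $J(P)_n$ be the ideal generated by the monomials with exponent in $nP$. These ideals form a graded family with region $P$. Call $P$ \emph{compactly generated} if $P=K+O$ with $K$ compact. In that case, rounding up coordinates shows that $J(P)_n$ is generated in degrees at most $n\max_{x\in K}|x|+d$. Note that $e_\tau(\mm^p\mid\cdots)=p^{d_0+1}e_\tau(\mm\mid\cdots)$. So for compactly generated regions, Corollary \ref{cor:lg}(iii) and Theorem \ref{thm:C1} give
\begin{equation}\label{eq:compact}
\MV_\tau(\Delta\mid P_1,\ldots,P_r)=\lim_{p\to\infty}\frac{e_\tau(\mm\mid J(P_1)_p,\ldots,J(P_r)_p)}{p^{|\dd|}}.
\end{equation}

\begin{theorem}\label{thm:C2}
For arbitrary Newton regions $P_1,\ldots,P_r$ there are monomial families $\JJ(i)$ with regions $P_i$ such that, for every $\tau$,
\[
\MV_\tau(\Delta\mid P_1,\ldots,P_r)=e_\tau(\MM\mid\JJ(1),\ldots,\JJ(r))=\lim_{p\to\infty}\frac{e_\tau(\mm\mid J(1)_p,\ldots,J(r)_p)}{p^{|\dd|}}.
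\]
\end{theorem}

\begin{proof}
For $\varepsilon>0$, consider the symmetric linear map $Tx=x+\varepsilon|x|\one$, where $\one=(1,\ldots,1)$. Put $P_{i,\varepsilon}=TP_i+O$. Fix $x_0\in P_i$. Then $Tx\in Tx_0+O$ for all $x\in P_i$ with $|x|$ large, so $P_{i,\varepsilon}$ is a compactly generated region. As $\varepsilon$ decreases to $0$, these regions increase, and their union is dense in $P_i$.

For $u\in\Omega$ we have
\[
F(P_{i,\varepsilon},u)=T\,F(P_i,Tu),\qquad F(\Delta,u)=T\,F(\Delta,Tu)-\varepsilon\one.
\]
The second equality holds because $T$ acts on $\Sigma$ as the translation by $\varepsilon\one$. Mixed area measures are translation invariant. For convex bodies and a function $\varphi$ that is positively homogeneous of degree one, they satisfy
\[
\int\varphi\,dS(TK_2,\ldots,TK_d)=|\det T|\int\varphi\circ T^{-1}\,dS(K_2,\ldots,K_d).
\]
Here $\det T=1+d\varepsilon$ and $T^{-1}u=u-\varepsilon|u|\one/(1+d\varepsilon)$. Exhausting $\Omega$ by compact sets, we obtain
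\begin{multline*}
\MV_\tau(\Delta\mid P_{1,\varepsilon},\ldots,P_{r,\varepsilon})\\
=(d-1)!\,(1+d\varepsilon)\int_\Omega\Big(h_\Delta(u)-\frac{\varepsilon|u|}{1+d\varepsilon}\Big)_+dS(\Delta^{[d_0]},P_1^{[d_1]},\ldots,P_r^{[d_r]}).
\end{multline*}
By monotone convergence, this tends to $\MV_\tau(\Delta\mid P_1,\ldots,P_r)$ as $\varepsilon\to0$.

Now choose $p_1<p_2<\cdots$ with the following property. For $p\ge p_\nu$ and every $\tau$, the $p$-th term of the sequence in \eqref{eq:compact} for the regions $P_{i,1/\nu}$ is within $1/\nu$ of its limit. Put $J(i)_p=J(P_{i,1/\nu})_p$ for $p_\nu\le p<p_{\nu+1}$, and use $\nu=1$ for $p<p_1$. The regions increase with $p$, so $\JJ(i)$ is a graded family with region $P_i$. The limit in the statement equals $\MV_\tau(\Delta\mid P_1,\ldots,P_r)$ by construction. The remaining equality is Theorem \ref{thm:C1}.
\end{proof}

\begin{corollary}\label{cor:C3}
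Let $K_1,\ldots,K_r\subset\RR^{d-1}_{\ge0}$ be nonempty compact convex sets, and let $K_0=\conv(0,\ee_1,\ldots,\ee_{d-1})$. Choose $b_i\ge\max_{x\in K_i}|x|$. Put $\widetilde K_i=\{(x,b_i-|x|):x\in K_i\}$ and $P_i=\widetilde K_i+O$. Then
\[
\MV_\tau(\Delta\mid P_1,\ldots,P_r)=\MV(K_0^{[d_0]},K_1^{[d_1]},\ldots,K_r^{[d_r]}),
\]
where the right side is the mixed volume in $\RR^{d-1}$.
\end{corollary}

\begin{proof}
The set $X=n_0\Sigma+\sum n_i\widetilde K_i$ lies in a hyperplane with normal $u_0=\one/\sqrt d$. For $u\in\Omega$ we have $F(X+O,u)=F(X,u)$. If $u\ne u_0$, this face lies in the boundary of $X$ in that hyperplane. So the area measure of $X+O$ on $\Omega$ is concentrated at $u_0$, with mass $\sqrt d\,\Vol_{d-1}(\sum_{i\ge0}n_iK_i)$. Polarize, and use $h_\Delta(u_0)=1/\sqrt d$.
\end{proof}

\section{The limits without truncation}\label{sec:D}

We return to an arbitrary Noetherian local ring and Setup \ref{setup}.

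\begin{theorem}\label{thm:D1}
If $|\dd|\le1$, then $e_\tau$ is finite and equals the limit \eqref{eq:lim2}.
\end{theorem}

\begin{proof}
If $\dd=0$, apply Proposition \ref{prop:cutoff} with $L_p=R$, and note that $e(I_p)\le(sp)^de(\mm)$.

Let $|\dd|=1$, and write $\{J_p\}$ for the family that occurs in $\tau$. Put $K_c=(f)+\mm^c$ and
\[
U_p(c)=\sum_vv(K_c)\,\delta_v(I_p^{[d-2]},J_p),\qquad E_p(c)=\sum_vv(J_p)\,\delta_v(I_p^{[d-2]},K_c).
\]
For fixed $p,c$ and $k\gg0$,
\[
E_p(c)=e(J_p+\mm^k,I_p^{[d-2]},K_c)=\sum_vv(K_c)\,\delta_v(I_p^{[d-2]},J_p+\mm^k).
\]
By locality, the valuations with $v(J_p)<k\,v(\mm)$ contribute $U_p(c)$ to the last sum. The others satisfy $v(f)\ge v(J_p)/p\ge c\,v(\mm)$, and so $v(K_c)=c\,v(K_1)$. Hence
\[
E_p(c)=U_p(c)+c\,h_p,\qquad\text{where }h_p=E_p(1)-U_p(1)\ge0.
\]

Fix $p$ and $c$, and let $t=\lfloor q/p\rfloor$. We have $I_q\supseteq I_p^t\mm^{sp}$ and $J_q\supseteq f^pJ_p^t$. Monotonicity and multilinearity give $E_q(c)\le t^{d-1}E_p(c)+O(q^{d-2})$. In particular, $h=\liminf_qh_q/q^{d-1}$ is finite, and
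\[
\limsup_{q\to\infty}\frac{U_q(c)}{c\,q^{d-1}}\le\frac{U_p(c)}{c\,p^{d-1}}+\frac{h_p}{p^{d-1}}-h.
\]
For fixed $p$, the number $U_p(c)$ is bounded in $c$, because $v(K_c)\le v(f)$. Let $c\to\infty$, and then let $p\to\infty$ along a sequence realizing $h$. This shows that the left side tends to $0$ as $c\to\infty$.

Take $L_q=(f^q)$. The valuations not counted in $M_\tau(\LL,c,q)$ have $v(f)\ge c\,v(\mm)$, so $v(I_q)\le(sq/c)\,v(K_c)$. Therefore
\[
\frac{e_\tau(I_q\mid J(1)_q,\ldots,J(r)_q)}{q^d}\le M_\tau(\LL,c,q)+\frac{s\,U_q(c)}{c\,q^{d-1}}.
\]
For $c\ge s$, locality and monotonicity give $M_\tau(\LL,c,q)\le sc^{d-1}e(\mm)$. So the upper limit of the left side is finite. It is at most $e_\tau$ by Proposition \ref{prop:cutoff}, and \eqref{eq:lsc} completes the proof.
\end{proof}

\begin{theorem}\label{thm:D2}
If $R$ is regular and $d\le2$, then \eqref{eq:lim1} exists, is finite, and equals $G(n_0,\bn)$.
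\end{theorem}

\begin{proof}
If $d=1$, admissible ideals are cofinite and \eqref{eq:lg} holds. Let $d=2$. Then $G$ has finite coefficients by Theorem \ref{thm:D1}.

Put $A_m=\bJ_{m\bn}$ and $\sigma=sn_0$. Write $A_m=g_mK_m$ with $K_m$ cofinite. By Lemma \ref{lem:val}, $e_{(0,1)}(\mm\mid A_m)=e(\mm,K_m)=\ord K_m$. So Theorem \ref{thm:D1} shows that $\ord(K_m)/m$ tends to $\alpha=e_{(0,1)}(\MM\mid\bA)$.

By the Hilbert--Burch theorem, $\mm^jK_m$ has at most $j+\ord K_m+1$ minimal generators. Summing over $j<\sigma m$ gives
\[
\limsup_{m\to\infty}\lambda(A_m/\mm^{\sigma m}A_m)/m^2\le\sigma^2/2+\sigma\alpha.
\]
The right side is the value at $(\sigma,1)$ of the polynomial of $\MM$ and $\bA$. By Corollary \ref{cor:lg}(i), condition \eqref{eq:tail} holds with $\mm^{\sigma m}$ in place of $I_{mn_0}$. Since $\mm^{\sigma m}\subseteq I_{mn_0}$, it also holds as stated. Apply Corollary \ref{cor:lg}(i) again.
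\end{proof}

\begin{theorem}\label{thm:D3}
Let $R$ be as in Section \ref{sec:C} with $d\ge3$, and let $g(n)/n\to\infty$. There is a monomial family $\JJ$, with $J_n$ generated in degrees at most $g(n)$ for $n\gg0$, such that:
\begin{enumerate}
\item[(i)] $\lambda(J_n/\mm^nJ_n)/n^d$ has lower limit $1/d!$ and upper limit $\infty$;
\item[(ii)] $e_{(d-1-j,j)}(\mm\mid J_n)/n^j$ has lower limit $0$ and upper limit $\infty$ for $2\le j\le d-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $k\ge1$, define compactly generated regions
\[
P_{2k}=\big(1+\tfrac1k\big)\ee_1+O,\qquad
P_{2k+1}=\big(1+\tfrac1{k+1}\big)\ee_1+\conv\big(\tfrac1{k(k+1)}\ee_1,k^3\ee_2,\ldots,k^3\ee_d\big)+O.
\]
Then $P_2\subseteq P_3\subseteq\cdots$. For a fixed $\nu$, the sequences in (i) and (ii) for the family $\{J(P_\nu)_n\}$ converge by Corollary \ref{cor:lg}. If $\nu$ is even, the ideals are principal, and the limits are $1/d!$ and $0$.

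Let $\nu=2k+1$. For $n$ divisible by $k(k+1)$, the set $nP_\nu$ is the Newton polyhedron of an ideal $x_1^a(x_1^u,x_2^w,\ldots,x_d^w)$, with $u=n/(k(k+1))$ and $w=nk^3$. The principal factor does not affect mixed multiplicities. So the one of type $(d-1-j,j)$ is $uw^{j-1}$. The limit in (ii) is therefore $k^{3(j-1)}/(k(k+1))$, which tends to $\infty$ with $k$ for $j\ge2$. The limit in (i) is $G(1,1)$, so it tends to $\infty$ as well.

Choose $n_2<n_3<\cdots$ so that the following hold for all $n\ge n_\nu$. The ideal $J(P_\nu)_n$ is generated in degrees at most $g(n)$, and the $n$-th terms of the above sequences for $P_\nu$ are within $1/\nu$ of their limits. Put $J_n=J(P_\nu)_n$ for $n_\nu\le n<n_{\nu+1}$, and use $\nu=2$ for $n<n_2$. The regions increase with $n$, so this is a graded family. It has the stated properties.
\end{proof}

We end with two examples in which $G(1,1)=\infty$. By Corollary \ref{cor:lg}(i), the limit \eqref{eq:lim1} is then infinite too.

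\begin{example}
Let $P=\{x\in\RR^3_{\ge0}:x_1(x_2+x_3)\ge1\}$, and put $y=x_2+x_3$. The set $P\setminus(P+\Delta)$ contains all points of $O$ with $y\ge2$ and $1/y\le x_1<1/(y-1)$. These have volume $\int_2^\infty dy/(y-1)=\infty$. By Theorem \ref{thm:C1}, $G(1,1)=\infty$ for $\MM$ and every monomial family with region $P$.
\end{example}

\begin{example}\label{ex:symb}
We use a power of an elliptic curve, in the spirit of \cite{CS}. Let $E$ be a complex elliptic curve and $X=E\times E^3$. Symmetric integer $4\times4$ matrices give numerical classes of line bundles on $X$. A bundle has no sections unless its matrix is positive semidefinite. If the matrix is positive definite, then $h^0$ is its determinant \cite{BL}.

Let $\mathcal L$ and $\mathcal M$ be bundles with matrices $\mathrm{diag}(3,0,0,0)$ and $\mathrm{diag}(0,3,3,3)$, pulled back from $E$ and $E^3$. Let $\mathcal N$ be a bundle whose matrix has entries $1$ in the positions $(1,i)$ and $(i,1)$ for $i\ge2$, and $0$ elsewhere. Then $\mathcal N^n\mathcal L^k\mathcal M^t$ has no sections unless $k,t\ge0$ and $3kt\ge n^2$. If $k,t>0$ and $3kt>n^2$, it has $h^0=27t^2(3kt-n^2)$.

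The ring $\bigoplus_{k,t\ge0}H^0(X,\mathcal L^k\mathcal M^t)$ is the tensor product of the section rings of $E$ and $E^3$. It is a normal domain of dimension $6$. Let $R$ be its localization at the irrelevant ideal. For $a\gg0$, choose a smooth irreducible divisor $Z\in|\mathcal N^{-1}\mathcal L^a\mathcal M^a|$, and let $\qq$ be the height one prime of sections vanishing on $Z$. The part of $\qq^{(n)}$ in bidegree $(k+an,t+an)$ is $H^0(X,\mathcal N^n\mathcal L^k\mathcal M^t)$.

Suppose that $0<k\le n/2$ and $n^2/(3k)<t<n^2/(3k)+n/2$. If $0\le i\le k$ and $i+j\ge n$, then $j\ge n/2$, so $\mathcal N^n\mathcal L^{k-i}\mathcal M^{t-j}$ has no sections. Thus $\mm^n\qq^{(n)}$ is zero in this bidegree. Fix $\eta>0$. For $c$ large, all such bidegrees with $k\ge\eta n$ have total degree less than $cn$. Theorem \ref{thm:B}, applied to $\MM$ and $\{\qq^{(n)}\}$, then gives
\[
G(1,1)\ge\int_\eta^{1/2}\int_{1/(3x)}^{1/(3x)+1/2}27y^2(3xy-1)\,dy\,dx\ge\frac98\int_\eta^{1/2}\frac{dx}x.
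\]
Letting $\eta\to0$ shows that $G(1,1)=\infty$.
\end{example}

\end{document}
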